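\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{Noncommutative principal bundles with classical gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\cm}{\mathsf{c}}
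\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\mone}[1]{{#1}_{\scriptscriptstyle{(-1)}}}
\newcommand{\zero}[1]{{#1}_{\scriptscriptstyle{(0)}}}
\newcommand{\one}[1]{{#1}_{\scriptscriptstyle{(1)}}}
\newcommand{\two}[1]{{#1}_{\scriptscriptstyle{(2)}}}
\newcommand{\tuno}[1]{{#1}^{\scriptscriptstyle{<1>}}}
\newcommand{\tdue}[1]{{#1}^{\scriptscriptstyle{<2>}}}

\begin{document}

\begin{abstract}
Aschieri, Landi and Pagani proved that twist deformations of commutative principal bundles have classical gauge group. We show that over an algebraically closed field this holds for every quasi-commutative Hopf--Galois extension, twist deformation or not. We then drop quasi-commutativity and prove a converse in characteristic zero. For a faithfully flat extension with central base, whose structure Hopf algebra is monoidally equivalent to that of an algebraic group $G$, the gauge group scheme is that of a classical principal $G$-bundle if and only if the extension is the image of that bundle under a monoidal equivalence. For $G$ connected this happens exactly when all gauge invariant functions come from the base, and the extension is then given by a 2-cocycle with values in the base. Examples show the role of the hypotheses.
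\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noncommutative principal bundle is described algebraically by a Hopf--Galois extension $B=A^{coH}\subseteq A$. Its gauge transformations were first taken to be invertible equivariant linear maps \cite{brz}, which gives too large a group even when all algebras are commutative. Aschieri, Landi and Pagani \cite{pgc} required them to be algebra maps. For $H$ coquasitriangular and $A$ quasi-commutative they showed that the equivariant algebra endomorphisms of $A$ fixing $B$ form a group $\Aut_B(A)$, that this is also the group of equivariant algebra maps from the braided Hopf algebra $\underline H$ to $A$, and that it does not change when $H$ and $A$ are twisted by a 2-cocycle. It follows that a twist deformation of a commutative bundle has classical gauge group.

The definition has since been extended to bundles with central base \cite{HL} and with arbitrary base \cite{ALP2}, and the gauge group has been identified with a group of bisections \cite{HL,HM}. In this generality the group is often very small, and these works do not determine when it is classical. There are two sides to the question. One is whether quasi-commutative bundles which are not twist deformations can have new gauge groups. The other is whether a classical gauge group can occur for any reason other than twisting. We address both.\\

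Our first result, Theorem \ref{thm:qc}, is that over an algebraically closed field \emph{every} quasi-commutative Hopf--Galois extension has the gauge group of a commutative one with the same base. No flatness or finiteness is assumed and the characteristic is arbitrary. The existence of a single such extension forces the $R$-form to be cotriangular and the comodules to form a Tannakian category. The result covers bundles that are not twist deformations of any commutative bundle, among them a family of instanton bundles on the 4-sphere.

We next dispense with the $R$-form. Every extension with central base has a canonical commutator $\cm:H\ot H\to A$, and quasi-commutativity says that it takes values in the ground field. The natural condition turns out to be that it takes values in $B$. For faithfully flat extensions this means that the only gauge invariant functions on the total space are the functions on the base. Under this condition, for a connected structure group and in characteristic different from 2, we show that the bundle is a twist of a commutative one by a 2-cocycle with values in $B$. For an arbitrary finitely generated $H$ and a connected pointed base, a similar description holds after adjoining square roots of finitely many units (Theorems \ref{thm:conn} and \ref{thm:gen}).

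The main result, Theorem \ref{thm:main}, turns the conclusion of \cite{pgc} into an equivalence. Suppose for instance that $G$ is a connected complex algebraic group, $H=\O(G)_\gamma$ is a twist of its coordinate algebra, and $A$ is a faithfully flat $H$-extension with central base. Then the gauge group scheme of $A$ is that of a classical principal $G$-bundle if and only if
\[
A\simeq \O(P)_{\gamma*J}
\]
for a principal $G$-bundle $P$ and an invariant $B$-valued 2-cocycle $J$. There is a corresponding statement for disconnected groups. The key step, Proposition \ref{prop:hopfian}, is that a Hopf algebra which is monoidally equivalent to $\O(G)$, and has $\O(G)$ as its largest commutative quotient, is commutative. We prove it by iterating a monoidal endofunctor and comparing Hilbert functions.

The examples of \S\ref{sec:ex} show that the restrictions on the field and on the connectedness of $G$ in Theorems \ref{thm:qc} and \ref{thm:conn} cannot be removed. One restriction remains whose necessity we have not decided: in positive characteristic we prove the converse only for bundles with cleft fibres.\\

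Several ingredients are known when the base is a point. Deligne's theory of Tannakian categories was applied to cotriangular Hopf algebras by Etingof and Gelaki \cite{EG1}. For finite groups, where Proposition \ref{prop:hopfian} is a dimension count, the Galois objects in question were described by Davydov \cite{Da} and by Etingof and Gelaki \cite{EG2} through normal abelian subgroups; see also \cite{GK}, and \cite[\S7]{Ge} for finite group schemes. For $B$ the ground field and in characteristic zero, Theorem \ref{thm:conn} follows from the computation of invariant 2-cocycles in \cite{EG3}. Cocycles that vary over the base appear for torus bundles in the $C^*$-algebraic works \cite{ENO,HaM}.

\subsection{Background material}\label{sec:bg}~\\[.5em]
We work over a field $\bbK$ and follow the conventions of \cite{pgc} for comodules, $R$-forms and 2-cocycles. Algebras are unital and nonzero. Hopf algebras have bijective antipode, which is automatic in the coquasitriangular case. Monoidal functors are strong and linear. An algebraic group is an affine group scheme of finite type, not necessarily smooth. A geometric point of a commutative algebra $B$ is an algebra map $y:B\to\bbF$ to an algebraically closed field. We write $\M^H$ for the category of right $H$-comodules, and $\M^H_B$ for that of $B$-modules in $\M^H$, which is monoidal under $\ot_B$.

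An extension $B=A^{coH}\subseteq A$ is \textbf{Hopf--Galois} if the canonical map
\[
\chi:A\ot_BA\to A\ot H,\qquad a\ot_B a'\mapsto a\zero{a'}\ot\one{a'},
\]
is bijective. The translation map $\tau(h)=\chi^{-1}(1\ot h)=\tuno{h}\ot_B\tdue{h}$ satisfies
\begin{equation}\label{tau}
\tuno{h}\zero{(\tdue{h})}\ot\one{(\tdue{h})}=1\ot h,\qquad
\zero{a}\tuno{(\one{a})}\ot_B\tdue{(\one{a})}=1\ot_Ba .
\end{equation}
We call a Hopf--Galois extension \textbf{central} if $B$ lies in the centre of $A$, and \textbf{principal} if it is central and $A$ is faithfully flat over $B$. For a commutative $B$-algebra $C$ we put $A_C=C\ot_BA$, and we write $A_y$ for the fibre at a point $y$. Principal extensions remain principal under base change. The commutative principal $\O(G)$-extensions of $B$ are the algebras $\O(P)$ of the principal $G$-bundles $P$ over $\Spec B$.

We use the following three results.
\begin{enumerate}[(F1)]
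\item The assignment $A\mapsto A\,\square_H-$ identifies the principal extensions of $B$ with the exact monoidal functors from finite dimensional left $H$-comodules to finitely generated projective $B$-modules. It commutes with base change \cite{Ul,Sch2}.
\item For $A$ principal, $L=(A\ot_BA)^{coH}$ is a flat Hopf algebra over $B$, whose formation commutes with base change. It has a left coaction $\delta_L:a\mapsto\mone{a}\ot_B\zero{a}$ that commutes with the $H$-coaction and makes $A$ a left Hopf--Galois extension of $B$. The functor $-\square_LA$ is a $B$-linear monoidal equivalence from right $L$-comodules to $\M_B^H$, and sends $L$ to $A$. The map $f\mapsto(f\ot\id)\circ\delta_L$ identifies the characters $L\to B$ with the $B$-linear comodule algebra automorphisms of $A$. If $B$ is a field and $A$ is cleft, the equivalence preserves dimensions \cite{Sch,Sch2}.
\item A Tannakian category over $\bbK$, that is, a rigid abelian symmetric monoidal category with $\mathrm{End}(\mathbf 1)=\bbK$ and a fibre functor over some field extension of $\bbK$, is the category of finite dimensional representations of an affine group scheme provided it has a fibre functor over $\bbK$ itself \cite{De}. By a theorem of Deligne this is always so when $\bbK$ is algebraically closed \cite[\S6]{Co}.
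\end{enumerate}

\section{Hopf--Galois extensions with central base}

We attach a commutator to any central extension, and show that it detects whether the gauge group is transitive on the fibres. We then introduce the class of deformations used in the paper.

\subsection{The commutator of an extension}

\begin{defi}
The \textbf{commutator} of a central extension $B\subseteq A$ is the map
\[
\cm:H\ot H\to A,\qquad \cm(h\ot k)=\tuno{h}\tuno{k}\tdue{h}\tdue{k}.
\]
The extension is \textbf{fibrewise quasi-commutative} if $\cm$ takes values in $B$.
\end{defi}

The map is well defined because $B$ is central. Its properties follow from a cancellation rule.

\begin{lem}\label{lem:cancel}
Let $f:H^{\ot n}\to A$ be linear. If $\zero{a^1}\cdots\zero{a^n}\,f(\one{a^1}\ot\dots\ot\one{a^n})=0$ for all $a^1,\dots,a^n\in A$, then $f=0$.
\end{lem}
\begin{proof}
Put $a^i=\tdue{h_i}$, multiply on the left by $\tuno{h_n}\cdots\tuno{h_1}$, and apply the first identity in \eqref{tau} $n$ times.
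\end{proof}

\begin{prop}\label{prop:comm}
The commutator is the unique linear map $H\ot H\to A$ such that
\begin{equation}\label{qc}
aa'=\zero{a'}\zero{a}\,\cm(\one{a}\ot\one{a'})\qquad\text{for all }a,a'\in A.
\end{equation}
If it takes values in $B$, then $R=\cm$ is a $B$-valued cotriangular form. That is, it is unital and
\begin{gather}
R\circ(m\ot\id)=R_{13}*R_{23},\qquad R\circ(\id\ot m)=R_{13}*R_{12},\label{bichar}\\
R_{21}*R=\varepsilon\ot\varepsilon,\qquad R*m=m_{op}*R.\label{cotr}
\end{gather}
\end{prop}
\begin{proof}
Using the second identity in \eqref{tau} for $a$ and then for $a'$, the right hand side of \eqref{qc} becomes $\zero{a'}\tuno{(\one{a'})}\,a\,\tdue{(\one{a'})}=aa'$. Uniqueness is Lemma \ref{lem:cancel}, and unitality is clear. If $R=\cm$ is $B$-valued, repeated use of \eqref{qc} gives
\begin{align*}
aa'a''&=\zero{a''}\zero{a}\zero{a'}\,R(\one{a}\ot\one{a''})R(\one{a'}\ot\two{a''})\\
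&=\zero{a'}\zero{a''}\zero{a}\,R(\one{a}\ot\one{a''})R(\two{a}\ot\one{a'}),\\
aa'&=\zero{a}\zero{a'}\,R(\one{a'}\ot\one{a})R(\two{a}\ot\two{a'}).
\end{align*}
Compare the first two lines with \eqref{qc} for the pairs $(aa',a'')$ and $(a,a'a'')$. Lemma \ref{lem:cancel} then yields \eqref{bichar} and, from the third line, the first identity in \eqref{cotr}. Finally, applying \eqref{qc} after and before the coaction gives
\[
\zero{a'}\zero{a}\,R(\one{a}\ot\one{a'})\ot\two{a}\two{a'}
=\zero{a'}\zero{a}\,R(\two{a}\ot\two{a'})\ot\one{a'}\one{a},
\]
and the remaining identity follows by cancellation.
\end{proof}

For a coquasitriangular Hopf algebra $(H,R)$, quasi-commutativity in the sense of \cite{pgc} is equation \eqref{qc} with $R$ in place of $\cm$, and it implies that $B$ is central. The quasi-commutative extensions are therefore exactly the central ones whose commutator takes values in $\bbK$.

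\begin{ex}\label{ex:heis}
The group algebra of the integer Heisenberg group has invertible generators $u,v,z$, with $z$ central and $uv=zvu$. Its $\IZ^2$-grading makes it a principal extension of $B=\bbK[z^{\pm1}]$ for the 2-torus. The commutator takes the value $u^{-1}v^{-1}uv=z$ on the two generators of $\IZ^2$, and all its values lie in $B$. The extension is fibrewise quasi-commutative, but it is not quasi-commutative for any $R$-form.
\qed\end{ex}

\subsection{The gauge group scheme}~\\[.5em]
For a central extension and a commutative $B$-algebra $C$, let $\GG_A(C)$ be the group of $C$-linear comodule algebra automorphisms of $A_C$. Then $\GG_A(B)=\Aut_B(A)$ is the gauge group of \cite{pgc}. When $A$ is principal, (F2) shows that
\[
\GG_A=\Spec L_{\ab},
\]
where $L_{\ab}$ is the quotient of $L$ by its commutator ideal (see also \cite{HL}). We call this the \textbf{gauge group scheme}. For a principal $G$-bundle $P$ it is the adjoint bundle, $\GG_{\O(P)}=\Ad(P)=P\times^GG$. An element $a\in A$ is \textbf{gauge invariant} if $1\ot a$ is fixed by $\GG_A(C)$ for every $C$.

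\begin{prop}\label{prop:trans}
The values of the commutator are gauge invariant. For a principal extension the following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is fibrewise quasi-commutative;
\item $L$ is commutative;
\item every gauge invariant element of $A$ lies in $B$.
\end{enumerate}
\end{prop}
\begin{proof}
A gauge transformation $F$ satisfies $\chi\circ(F\ot F)=(F\ot\id)\circ\chi$. Hence $(F\ot F)\circ\tau=\tau$, and $F$ fixes the values of $\cm$. This also proves (iii) $\Rightarrow$ (i).

Assume (i). Applying $\delta_L$ to \eqref{qc}, and then using \eqref{qc} again, we get
\[
\mone{a}\mone{a'}\ot_B\zero{a}\zero{a'}=\mone{a'}\mone{a}\ot_B\zero{a}\zero{a'} .
\]
Since $A$ is a left Hopf--Galois extension, the mirror image of the proof of Lemma \ref{lem:cancel} gives $\ell\ell'\ot_B1=\ell'\ell\ot_B1$ for all $\ell,\ell'\in L$. Faithful flatness gives (ii).

Assume (ii). The element $\id_L\in\GG_A(L)$ sends $1\ot a$ to $\delta_L(a)$. So a gauge invariant element is $L$-coinvariant, and lies in $B$.
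\end{proof}

\subsection{Generalised twists}

\begin{defi}
A \textbf{generalised twist} of an algebra $A$ in $\M_B^H$ is its image under a $B$-linear monoidal equivalence $\Psi:\M^H_B\to\M^{H'}_B$.
\end{defi}

Two kinds of equivalence will occur.
\begin{enumerate}[(a)]
\item A monoidal equivalence $\Phi:\M^H\to\M^{H'}$ induces one on $B$-modules, for every $B$. The twist $A\mapsto A_\gamma$ by a 2-cocycle $\gamma:H\ot H\to\bbK$ is of this kind, with $H'=H_\gamma$.
\item Let $J:H\ot H\to B$ be unital and convolution invertible, with inverse $\bar J$, and suppose that
\begin{equation}\label{cocycle}
J_{12}*\big(J\circ(m\ot\id)\big)=J_{23}*\big(J\circ(\id\ot m)\big),\qquad J*m=m*J .
\end{equation}
We call $J$ an \textbf{invariant $B$-valued 2-cocycle}. The maps $v\ot w\mapsto\zero{v}\ot\zero{w}\,\bar J(\one{v}\ot\one{w})$ are then a monoidal structure on the identity functor of $\M_B^H$. The image of $A$ is the comodule algebra $A_J$ with product $\zero{a}\zero{a'}\bar J(\one{a}\ot\one{a'})$. The inverse equivalence is given by $\bar J$.
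\end{enumerate}
In case (b), if \eqref{qc} holds in $A$ with a $B$-valued form $R$, substitution shows that it holds in $A_J$ with the form
\begin{equation}\label{RJ}
J_{21}*R*\bar J .
\end{equation}

For ordinary 2-cocycles the next lemma is found in \cite{MS,ppca,pgc}, and for faithfully flat extensions it is a standard part of bi-Galois theory \cite{Sch2}.

\begin{lem}\label{lem:transport}
Let $B=A^{coH}\subseteq A$ be a central Hopf--Galois extension and $A'=\Psi(A)$ a generalised twist. Then $A'^{\,coH'}=B$ and $\GG_{A'}\simeq\GG_A$. Faithful flatness over $B$ and condition (iii) of Proposition \ref{prop:trans} hold for $A'$ if and only if they hold for $A$. If $\Psi$ is of kind (a) or (b), then $A'$ is Hopf--Galois.
\end{lem}
\begin{proof}
Coinvariants are morphisms from the unit object, so they are preserved. Since $\Psi$ preserves colimits, $\Psi(M\ot_BA)\simeq M\ot_BA'$ naturally in the $B$-module $M$. This proves the claim on faithful flatness. The group $\GG_A(C)$ consists of the automorphisms of the algebra $C\ot_BA$ in $\M_B^H$ that fix $C$, and the gauge invariants are the intersection of the equalisers of the resulting pairs of maps $A\rightrightarrows C\ot_BA$. Both are therefore preserved.

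For $E\in\M_B^H$, multiplication in $A$ gives a morphism
\[
\kappa_E:A\ot_B(A\ot_BE)^{coH}\longrightarrow A\ot_BE ,
\]
which is defined in terms of the monoidal structure. For $E=B\ot H$ the map $a\mapsto\zero{a}\ot S(\one{a})$ identifies $A$ with $(A\ot H)^{coH}$, and $\kappa_E$ becomes $(\id\ot S)\circ\chi$. The injective comodules are the direct summands of direct sums of copies of $H$. So the Hopf--Galois condition says that $\kappa_{B\ot I}$ is bijective for every injective comodule $I$. Equivalences of kind (a) or (b), and their inverses, preserve the class of objects $B\ot I$.
\end{proof}

\section{The gauge group of a quasi-commutative extension}

We now treat the whole class of bundles considered in \cite{pgc}. To avoid flatness assumptions we pass to a simple quotient of the total space algebra, a familiar device in the theory of fibre functors (cf. \cite{Co}).

\begin{thm}\label{thm:qc}
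Let $(H,R)$ be a coquasitriangular Hopf algebra and $B\subseteq A$ a quasi-commutative Hopf--Galois extension. Then $R$ is cotriangular, and the finite dimensional $H$-comodules form a Tannakian category.

Suppose in addition that $\bbK$ is algebraically closed, or that there is a character $x:B\to\bbK$ with $A_x\neq0$. Then there are an affine group scheme $G$ and a symmetric monoidal equivalence $\Phi:\M^{\O(G)}\to\M^H$. For every base algebra, $\Phi$ identifies the commutative $\O(G)$-Hopf--Galois extensions with the quasi-commutative $H$-Hopf--Galois extensions, preserving faithful flatness and gauge groups. In particular $\Aut_B(A)$ is the gauge group of a commutative extension of $B$. If $A$ is faithfully flat, then $\GG_A\simeq\Ad(P)$ for a principal $G$-bundle $P$ over $\Spec B$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:comm}, $R=\cm$ is cotriangular. Thus $\M^H$ is symmetric and $A$ is a commutative algebra in it.

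Let $Z$ be the quotient of $A$ by an ideal that is maximal among the proper ideals which are subcomodules. By \eqref{qc}, a left ideal which is a subcomodule is two-sided. Hence $Z$ is a simple object of the category ${}_Z\M^H$ of left $Z$-modules in $\M^H$. Its endomorphism ring $F=Z^{coH}$ is central in $Z$, and so is a field.

Surjectivity of $\kappa_{B\ot H}$ says that $A\ot H$ is generated by its coinvariants as a left $A$-module. The same is then true of the $Z$-module $Z\ot H$, which is therefore a sum of copies of the simple object $Z$. Every comodule $V$ embeds in a direct sum of copies of $H$, so $Z\ot V$ is also a direct sum of copies of $Z$. In other words
\begin{equation}\label{omega}
Z\ot_F\omega(V)\simeq Z\ot V,\qquad \omega(V):=(Z\ot V)^{coH}.
\end{equation}
The category ${}_Z\M^H$ is symmetric monoidal under $\ot_Z$. The functor $V\mapsto Z\ot V$ is exact, faithful and symmetric monoidal. The functor $Z\ot_F-$ from $F$-vector spaces is exact, fully faithful and symmetric monoidal. By \eqref{omega}, $\omega$ is thus an exact faithful symmetric monoidal functor to $F$-vector spaces. It takes dualisable objects to finite dimensional spaces, so it is a fibre functor over $F$.

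Suppose that $A_x\ne0$ for a character $x$. The canonical map $\chi:A_x\ot A_x\to A_x\ot H$ is bijective. A coinvariant $a\in A_x$ then satisfies $1\ot a=a\ot1$, so it is a scalar. If an ideal $I\subseteq A_x$ is a subcomodule, then $\chi(A_x\ot I)\subseteq I\ot H=\chi(I\ot A_x)$, which forces $I=0$ or $I=A_x$. So we may take $Z=A_x$ and $F=\bbK$.

In both cases (F3) gives a symmetric monoidal equivalence of the categories of finite dimensional comodules, which extends to all comodules by taking direct limits. Being symmetric, it matches commutative algebras with quasi-commutative ones. The remaining assertions follow from Lemma \ref{lem:transport}.
\end{proof}

Over an arbitrary field the theorem applies after extending scalars to the algebraic closure. It also shows that an $R$-form which is not cotriangular, such as the standard one on $\O(GL_q(2))$ for $q^2\neq1$, admits no quasi-commutative Hopf--Galois extension at all.

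\begin{ex}\label{ex:inst}
\textit{Instanton bundles that are not twist deformations.}
Let $\bbK=\IC$ and $n\geq3$. Choose $E\in GL_n(\IC)$ with $\mathrm{tr}(E\,{}^t\!E^{-1})=-2$, for instance $E=I_{n-2}\oplus\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$ with $t+t^{-1}=-n$. Let $\mathcal B(E)$ be the Hopf algebra of the bilinear form $E$. Bichon \cite[Thm.1.1]{Bi} constructed a monoidal equivalence $\Phi:\M^{\O(SL_2)}\to\M^{\mathcal B(E)}$, which takes the fundamental representation to an $n$-dimensional comodule $V$. Give $\mathcal B(E)$ the $R$-form that makes $\Phi$ symmetric. Then
\[
\O(S^4)\subseteq A=\Phi(\O(S^7))
\]
is a quasi-commutative principal extension, with the gauge group of the classical instanton bundle.

It is not a 2-cocycle twist of a commutative extension. If it were, Proposition \ref{prop:comm} would show that the untwisted Hopf algebra is commutative and that $R=\gamma_{21}*\bar\gamma$. The categorical dimension of each comodule would then equal its dimension as a vector space (cf. \cite{EG1}). But $V$ has dimension $n$ and categorical dimension $2$.
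\qed\end{ex}

\section{Deformations by 2-cocycles with values in the base}\label{sec:cocycles}

In this section $\bbK$ is algebraically closed of characteristic different from 2, and $G$ is an algebraic group with identity component $G^0$. By \eqref{RJ}, to make a fibrewise quasi-commutative extension commutative we need a square root of its commutator. The base is an arbitrary commutative algebra, possibly with nilpotents.

\subsection{Square roots of cotriangular forms}~\\[.5em]
A linear map $f:\O(G)\ot\O(G)\to B$ acts on $B\ot V\ot W$, for finite dimensional representations $V,W$, by $v\ot w\mapsto\zero{v}\ot\zero{w}f(\one{v}\ot\one{w})$. This identifies such forms with the natural families of $B$-linear operators, and convolution with composition. The invariance condition $f*m=m*f$ says that the operators are $G$-equivariant. By \eqref{cotr}, cotriangular forms on $\O(G)$ are invariant.

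Let $D$ be the largest diagonalisable subgroup of the centre of $G^0$. Its character group $X$ is finitely generated, and $G(\bbK)$ acts on it. Each representation of $G^0$ is a direct sum of homogeneous subrepresentations, on which $D$ acts by a character $\lambda\in X$. Every $\lambda$ occurs in some representation of $G$. A bicharacter $\beta:X\times X\to B^\times$ defines a form on $\O(G^0)$, which acts on a product of homogeneous representations by the scalar $\beta(\lambda,\mu)$. This form is central in the convolution algebra of $\O(G^0)^{\ot2}$. Its pull-back to $\O(G)$ is invariant when $\beta$ is $G(\bbK)$-invariant. We call $\beta$ skew if $\beta_{21}=\beta^{-1}$.

In the next two lemmas, $R$ is a $B$-valued cotriangular form on $\O(G)$ that factors through $\O(G^0)\ot\O(G^0)$.

\begin{lem}\label{lem:eigen}
For each geometric point $y:B\to\bbF$ there is a skew $G(\bbK)$-invariant bicharacter $\rho_y:X\times X\to\bbF^\times$ such that $\rho_y(\lambda,\mu)$ is the only eigenvalue of $R_y=y\circ R$ on a product of homogeneous representations of degrees $\lambda,\mu$. There are an odd integer $q$ and units $b(\lambda,\mu)\in B^\times$ such that
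\[
y\big(b(\lambda,\mu)\big)=\rho_y(\lambda,\mu)^q\qquad\text{for all }y,\lambda,\mu .
\]
\end{lem}
\begin{proof}
We begin as in \cite[\S4]{EG3}. Since $R_y(k\ot h)=R_y(S(h)\ot k)=R_y(h\ot S(k))$, the left and right radicals of $R_y$ in $\O(G^0_\bbF)$ coincide and are stable under $S$. By \eqref{bichar} the radical is a Hopf ideal. Let $N\subseteq G^0_\bbF$ be the subgroup it defines. On $\O(N)$ the form is non-degenerate and $R_y(h\ot kl)=R_y(h\ot lk)$, so $N$ is commutative. By invariance, $R_y$ is preserved under simultaneous conjugation by points of $G^0$ with values in any $\bbF$-algebra, so $N$ is normal.

We use three standard facts \cite[Ch.12, 14, 16]{Mi}. First, $N=N_s\times N_u$ with $N_s$ diagonalisable and $N_u$ unipotent. Second, every homomorphism from $N_s$ to $N_u$, over any algebra, is trivial; hence $N_s$ is normal in $G^0_\bbF$. Third, a normal diagonalisable subgroup of a connected group is central. Thus $N_s\subseteq D_\bbF$.

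Let $e_\lambda\in\O(N)$ be the character equal to $\lambda$ on $N_s$ and trivial on $N_u$. On a representation of degree $\lambda$ the group $N$ acts by triangular matrices with all diagonal entries equal to $e_\lambda$. So $R_y$ acts on a product of homogeneous representations by a triangular matrix with constant diagonal $\rho_y(\lambda,\mu):=R_y(e_\lambda\ot e_\mu)$. This is a skew bicharacter by \eqref{bichar} and \eqref{cotr}. It is $G(\bbK)$-invariant because $R_y$ commutes with the action of $G(\bbK)$.

Choose nonzero homogeneous $V,W$ of degrees $\lambda,\mu$. Write $\dim(V\ot W)=q_0n$, where $n\neq0$ in $\bbK$ and $q_0$ is a power of the characteristic ($q_0=1$ in characteristic zero). The characteristic polynomial of $R$ on $B\ot V\ot W$ specialises at each $y$ to $(t^{q_0}-\rho_y(\lambda,\mu)^{q_0})^n$. Its coefficient of $t^{q_0(n-1)}$, divided by $-n$, is an element of $B$ with values $\rho_y(\lambda,\mu)^{q_0}$. It is a unit, as it vanishes at no geometric point. Let $q$ be the largest of the $q_0$ for $\lambda,\mu$ in a finite generating set of $X$. Products of powers of these units give the $b(\lambda,\mu)$.
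\end{proof}

\begin{lem}\label{lem:root}
Let $\rho,\beta:X\times X\to B^\times$ be $G(\bbK)$-invariant bicharacters, with $\rho$ skew and $y\circ\rho=\rho_y^q$ for all $y$. Then there is an invariant $B$-valued 2-cocycle $J$ on $\O(G)$ with
\[
J_{21}*R*\bar J=\beta_{21}\,\beta^{-1}\rho .
\]
\end{lem}
\begin{proof}
We work on $\O(G^0)$ and omit the convolution signs. Since this algebra is commutative, \eqref{bichar} shows that $R_{13}$ commutes with $R_{23}$ and with $R_{12}$. Permuting the factors, $R_{12}$ commutes with $R_{32}=R_{23}^{-1}$. So $R_{12},R_{13},R_{23}$ commute pairwise. It follows that all integer powers of $R$, and their products with bicharacters of $X$, satisfy \eqref{bichar}.

Let $U=R^q\rho^{-1}$. On each $B\ot V\ot W$ its characteristic polynomial is a power of $t-1$ modulo the nilradical of $B$. By the Cayley--Hamilton theorem $U-1$ is nilpotent there. The series
\[
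U^{1/2}=\sum_{n\geq0}\binom{1/2}{n}(U-1)^n
\]
has coefficients in $\IZ[\frac12]$ and is finite on each $B\ot V\ot W$, so it defines a form. This square root is multiplicative on commuting unipotent operators. Hence $U^{1/2}$ satisfies \eqref{bichar}, and $(U^{1/2})_{21}=(U^{1/2})^{-1}$. Put
\[
Q=U^{1/2}R^{(1-q)/2},\qquad J=\beta\,Q .
\]
Then $Q_{21}=Q^{-1}$ and $Q^2=R\rho^{-1}$, which gives the stated formula. The form $J$ is unital and satisfies \eqref{bichar}, and $J_{12},J_{13},J_{23}$ commute. So both sides of the first equation in \eqref{cocycle} equal $J_{12}J_{13}J_{23}$. On representations of $G$, each factor of $J$ is $G$-equivariant, $U^{1/2}$ being a polynomial in $U$. Hence the pull-back of $J$ to $\O(G)$ is an invariant 2-cocycle.
\end{proof}

\subsection{Untwisting Hopf--Galois extensions}

\begin{thm}\label{thm:conn}
Let $G$ be connected and $B\subseteq A$ a fibrewise quasi-commutative $\O(G)$-Hopf--Galois extension. Then $A_J$ is commutative for some invariant $B$-valued 2-cocycle $J$. In particular $A$ has the gauge group of a commutative $\O(G)$-Hopf--Galois extension of $B$.
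\end{thm}
\begin{proof}
Apply Lemma \ref{lem:eigen} to $R=\cm$. Write $X$ as a direct sum of cyclic groups with generators $\lambda_1,\dots,\lambda_r$, and put $b_{ij}=b(\lambda_i,\lambda_j)$ for $i\leq j$.

If $\lambda_i$ or $\lambda_j$ has finite order $n$, then $b_{ij}^n-1$ vanishes at all geometric points, so it is nilpotent. Likewise $b_{ii}^2-1$ is nilpotent. In these cases $\bbK[b_{ij}]$ is finite dimensional, and we replace $b_{ij}$ by its semisimple part in this algebra. This does not change its values at geometric points, and makes all these relations exact. We can now define bicharacters $\beta,\sigma$ by
\[
\beta(\lambda_i,\lambda_j)=b_{ij}\quad(i<j),\qquad \sigma(\lambda_i,\lambda_i)=b_{ii},
\]
the remaining values on generators being $1$. Then $\rho=\beta\beta_{21}^{-1}\sigma$ is skew and $y\circ\rho=\rho_y^q$. As $G$ is connected, it acts trivially on $X$. By Lemma \ref{lem:root} and \eqref{RJ}, there is a $J$ such that $A'=A_J$ has commutator $\sigma$. That is,
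\[
aa'=\sigma(\lambda,\mu)\,a'a\qquad\text{for }a\in A'_\lambda,\ a'\in A'_\mu .
\]

It remains to show that the idempotents $e_i=(1-b_{ii})/2$ vanish. For $a\in A'_{\lambda_i}$ we have $(e_ia)^2=0$. Since $e_ia$ commutes with homogeneous elements up to central units, it generates a nilpotent ideal. On the other hand $A'$ is Hopf--Galois by Lemma \ref{lem:transport}. Composing its canonical map with the surjection $\O(G)\to\O(D)=\bbK X$ shows that $1\in A'A'_{\lambda_i}$. So $e_i$ lies in a finite sum of nilpotent ideals, and $e_i=0$. Thus $\sigma=1$ and $A'$ is commutative. The last claim follows from Lemma \ref{lem:transport}.
\end{proof}

In the next result no relation between $H$ and a classical group is assumed.

\begin{thm}\label{thm:gen}
Let $H$ be a finitely generated Hopf algebra and $B\subseteq A$ a principal extension all of whose gauge invariant elements lie in $B$. Suppose that $B$ has no idempotents other than $0,1$, and that it has a character $x:B\to\bbK$. Then there are an algebraic group $G$, a monoidal equivalence $\Phi:\M^{\O(G)}\to\M^H$, and a finite \'etale extension $B'$ of $B$, obtained by adjoining square roots of units, such that
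\[
A_{B'}\simeq\Phi(\O(P)_J),\qquad \GG_{A_{B'}}\simeq\Ad(P),
\]
for a principal $G$-bundle $P$ over $\Spec B'$ and an invariant $B'$-valued 2-cocycle $J$. If $G$ is connected, or if all units of $B$ are squares, one can take $B'=B$.
\end{thm}
\begin{proof}
By Propositions \ref{prop:trans} and \ref{prop:comm}, the fibre $A_x$ is quasi-commutative for the $R$-form $x\circ\cm$. Theorem \ref{thm:qc} gives $G$ and $\Phi$. A Hopf algebra is finitely generated exactly when it has a finite dimensional comodule $V$ such that every finite dimensional comodule is a subquotient of a direct sum of tensor powers of $V$. Hence $G$ is algebraic. By Lemma \ref{lem:transport} we may replace $A$ by $\Phi^{-1}(A)$. So we assume that $H=\O(G)$ and that $R=\cm$ is $B$-valued, with $R_x=\varepsilon\ot\varepsilon$. If $G$ is connected, Theorem \ref{thm:conn} concludes the proof.

In general $\O(G^0)=\O(G)/(e)$ for an idempotent $e$ with $\varepsilon(e)=0$. For a finite dimensional representation $W$, the map $h\mapsto\big(w\mapsto\zero{w}R(h\ot\one{w})\big)$ is an algebra map $\O(G)\to\mathrm{End}_B(B\ot W)$, by \eqref{bichar}. The image of $e$ is an idempotent matrix vanishing at $x$. Its rank is constant, so it is zero. The same argument applies to the second variable. Hence $R$ factors through $\O(G^0)\ot\O(G^0)$.

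Let $\bar B$ be the quotient of $B$ by its nilradical, and $M$ the group of units $u\in\bar B$ with $x(u)=1$. It is torsion free: if $u^n=1$, then $\bbK[u]$ is reduced and finite dimensional, with no idempotents other than $0,1$, so $u$ is a scalar. The classes of the $b(\lambda,\mu)$ of Lemma \ref{lem:eigen} form a skew invariant bicharacter with values in $M$. Its values generate a free abelian group of finite rank. Choose units $u_1,\dots,u_r\in B$ lifting a basis. Then
\[
b(\lambda,\mu)\equiv\prod\nolimits_i u_i^{\,\omega_i(\lambda,\mu)}
\]
modulo nilpotents, for $G(\bbK)$-invariant antisymmetric bilinear forms $\omega_i:X\times X\to\IZ$. Let $B'$ be obtained by adjoining square roots $s_i$ of those $u_i$ which do not already have one. Apply Lemma \ref{lem:root} over $B'$, with $\beta=\prod_is_i^{\,\omega_i}$ and $\rho=\beta^2$. The resulting twist of $A_{B'}$ is commutative and principal, hence of the form $\O(P)$. Twisting back and using Lemma \ref{lem:transport} gives the result.
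\end{proof}

\section{Bundles with classical gauge group}

We come to the converse. The field $\bbK$ is algebraically closed and $G$ is an algebraic group, not necessarily connected.

\subsection{Bundles over a point}~\\[.5em]
The Hopf algebra $L$ of an $\O(G)$-Galois object is monoidally equivalent to $\O(G)$, while the gauge group only sees $L_\ab$. We show that nothing is lost when this quotient is again $\O(G)$.

\begin{prop}\label{prop:hopfian}
Let $L$ be a Hopf algebra with a monoidal equivalence $\Phi:\M^{\O(G)}\to\M^L$, and suppose that $L_\ab\simeq\O(G)$ as Hopf algebras. If $\bbK$ has characteristic zero, or if $\Phi$ preserves dimensions, then $L$ is commutative.
\end{prop}
\begin{proof}
Let $\pi:L\to\O(G)$ be the quotient map. Through it we identify the characters of $L$ with the points of $G$. Comodules are finite dimensional throughout the proof.

\emph{Step 1: in characteristic zero $\Phi$ preserves dimensions.}
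For a commutative algebra $C$, let $Z_L(C)$ be the group of those characters $L\to C$ that act on each $C\ot W$ by $L$-comodule maps. This is the group of monoidal automorphisms of the functor $W\mapsto C\ot W$ with values in $\M^L_C$, so it depends only on the monoidal category $\M^L$. Hence $\Phi$ gives an isomorphism from the centre $Z(G)$ to $Z_L$. On the other hand $Z_L$ is a subgroup functor of $Z(G)$, through $\pi$. The composite $Z(G)\to Z_L\subseteq Z(G)$ is a monomorphism of algebraic groups, hence a closed immersion. A surjective endomorphism of a Noetherian ring is injective, so this composite is an isomorphism. Thus every central element of $G(\bbK)$ acts on $L$-comodules by comodule maps.

Transport to $\M^L$ the canonical monoidal isomorphism $V\to V^{**}$ of the representations of $G$. As a linear map, the resulting isomorphism $W\to W^{**}$ is the action $u_W$ of a character $u$ of $L$. That it is a comodule map means $S^2*u=u*\id$. Applying $\pi$ we see that $u$ is central in $G$.

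Let $W=\Phi(V)$ be simple. By the previous paragraphs and Schur's lemma, $u_W$ is a scalar $c$. The left and right categorical dimensions of $W$ are the traces of $u_W$ and $u_W^{-1}$, and they equal those of $V$. Thus
\[
c\dim W=\dim V=c^{-1}\dim W .
\]
In characteristic zero this gives $\dim W=\dim V$. The general case follows by exactness.

\emph{Step 2: coefficient spaces.}
Let $\cf(V)$ be the coalgebra spanned by the matrix coefficients of a comodule $V$. Its comodules form the category $\langle V\rangle$ of subquotients of direct sums of copies of $V$. As a comodule, $\cf(V)$ is the direct sum of the injective hulls $I(V_0)$ in $\langle V\rangle$ of the simple objects $V_0$, with multiplicities $\dim V_0$. So
\[
\dim\cf(V)=\sum\nolimits_{V_0}\dim V_0\cdot\dim I(V_0).
\]
Since $\Phi$ preserves dimensions, $\dim\cf(\Phi(V))=\dim\cf(V)$.

Call $V$ \emph{generating} if it contains the trivial comodule and $\cf(V)$ generates the algebra. As $\cf(V)^n=\cf(V^{\ot n})$, the latter condition says that every comodule lies in some $\langle V^{\ot n}\rangle$. Hence $\Phi$ preserves generating comodules. For a generating representation $V$ of $G$, put $h_V(n)=\dim\cf(V)^n$. Let $V'$ be $\Phi(V)$ regarded as a representation of $G$ through $\pi$. It is again generating, $\dim V'=\dim V$, and
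\begin{equation}\label{hilb}
h_{V'}(n)=\dim\pi\big(\cf(\Phi(V))^n\big)\leq\dim\cf(\Phi(V))^n=h_V(n).
\end{equation}
The spaces $\cf(\Phi(V))^n$ exhaust $L$. So if $\pi$ is not injective, \eqref{hilb} is strict for some $n$.

\emph{Step 3: iteration.}
Suppose that $\pi$ is not injective. Start from a generating representation of dimension $d$, which exists because $G$ is algebraic, and iterate $V\mapsto V'$. We obtain functions $h_0\geq h_1\geq h_2\geq\cdots$, no two of them equal. Each $h_V$ is the Hilbert function of the commutative graded algebra $\bigoplus_n\cf(V)^n$, which is a quotient of the polynomial ring $\mathcal S$ in $d^2$ variables.

Let $I_j\subseteq\mathcal S$ be spanned in each degree $n$ by the first $\dim\mathcal S_n-h_j(n)$ monomials in lexicographic order. By Macaulay's theorem \cite[\S6.3]{HH}, each $I_j$ is an ideal. These ideals form a strictly increasing infinite chain, which is impossible in a Noetherian ring. (This finiteness property of Hilbert functions is well known, see \cite{AP}.) Hence $\pi$ is injective.
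\end{proof}

\begin{rem}
It is not enough that $G$ be a subgroup of $\Spec L_\ab$. Let $E$ be the direct sum of a symplectic form on $\IC^4$ and a non-degenerate symmetric form on $\IC^2$. Then $L=\mathcal B(E)$ is monoidally equivalent to $\O(SL_2)$, as in Example \ref{ex:inst}, and $\Spec L_\ab=Sp_4\times O_2$. The fundamental comodule is simple for $L$ but not for $L_\ab$, so $L$ is not commutative.
\end{rem}

\subsection{The characterisation}

\begin{prop}\label{prop:fibres}
Let $B\subseteq A$ be a principal $\O(G)$-extension such that $\GG_{A_y}\simeq G_\bbF$ for every geometric point $y:B\to\bbF$. Assume that $\GG_A$ is flat over $B$, or that $B$ is reduced. In positive characteristic assume also that the fibres $A_y$ are cleft. Then $A$ is fibrewise quasi-commutative.
\end{prop}
\begin{proof}
By (F2) and Proposition \ref{prop:hopfian} over $\bbF$, each $L_y$ is commutative. By Proposition \ref{prop:trans}, the gauge invariant elements of $A_y$ are the scalars.

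Let $a\in A$ be gauge invariant. Choose a finite dimensional subcoalgebra $Y\subseteq\O(G)$ containing $1$ such that the coaction sends $a$ into $A\ot Y$. The elements of $A$ with this property form a submodule $A^Y\simeq A\,\square\,Y$. By (F1), $M=A^Y/B\simeq A\,\square\,(Y/\bbK1)$ is finitely generated projective, with fibres $M_y=A_y^Y/\bbF$. The coaction of $L_\ab$ gives a $B$-linear map
\[
\partial:M\to L_\ab\ot_BA,\qquad a'\mapsto\delta_L(a')-1\ot_Ba' .
\]
It kills the class $[a]$, and it is injective on each geometric fibre by the first paragraph. In particular $[a]$ vanishes at every geometric point. If $B$ is reduced, this gives $[a]=0$.

If $\GG_A$ is flat, then so is the target of $\partial$. Elements of a flat module over a local ring which are linearly independent modulo the maximal ideal are linearly independent \cite[Thm.7.10]{Ma}. Localising at each maximal ideal of $B$, we see that $\partial$ is injective. Again $[a]=0$. So $a\in B$, and Proposition \ref{prop:trans} applies.
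\end{proof}

\begin{thm}\label{thm:main}
Let $\bbK$ be algebraically closed of characteristic zero and $G$ an algebraic group. Let $H$ be a Hopf algebra with a monoidal equivalence $\Phi:\M^{\O(G)}\to\M^H$, for instance a twist $\O(G)_\gamma$. Let $B\subseteq A$ be a principal $H$-extension.
\begin{enumerate}[(1)]
\item For a principal $G$-bundle $P$ over $\Spec B$, one has $\GG_A\simeq\Ad(P)$ if and only if $A$ is isomorphic to a generalised twist of $\O(P)$.
\item If $G$ is connected, the following are equivalent:
\begin{enumerate}[(i)]
\item $\GG_A$ is the adjoint bundle of a principal $G$-bundle over $\Spec B$;
\item $\GG_A$ is flat over $B$, and its geometric fibres are isomorphic to $G$;
\item every gauge invariant element of $A$ lies in $B$;
\item the commutator of $A$ takes values in $B$;
\item $A\simeq\Phi(\O(P)_J)$ for a principal $G$-bundle $P$ over $\Spec B$ and an invariant $B$-valued 2-cocycle $J$ on $\O(G)$.
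\end{enumerate}
When $B$ is reduced, flatness can be omitted in (ii).
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:transport} and Proposition \ref{prop:trans} we may assume that $H=\O(G)$ and that $\Phi$ is the identity.

(1) Sufficiency is Lemma \ref{lem:transport}. Conversely, $\Ad(P)$ is flat, with geometric fibres isomorphic to $G$. If $\GG_A\simeq\Ad(P)$, Propositions \ref{prop:fibres} and \ref{prop:trans} show that $L$ is commutative. Hence $L\simeq\O(\Ad(P))$, which is also the Hopf algebra that (F2) attaches to $\O(P)$. We thus have two $B$-linear monoidal equivalences $-\square_LA$ and $-\square_L\O(P)$ from $L$-comodules to $\M_B^{\O(G)}$. They send $L$ to $A$ and to $\O(P)$ respectively. The first composed with the inverse of the second sends $\O(P)$ to $A$.

(2) Clearly (i) implies (ii). The implication (ii) $\Rightarrow$ (iv), and its variant for reduced $B$, is Proposition \ref{prop:fibres}. The equivalence of (iii) and (iv) is Proposition \ref{prop:trans}. Theorem \ref{thm:conn} gives (iv) $\Rightarrow$ (v), and Lemma \ref{lem:transport} gives (v) $\Rightarrow$ (i).
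\end{proof}

When $\Phi$ is the twist by $\gamma$, condition (v) reads $A\simeq\O(P)_{\gamma*J}$. Example \ref{ex:heis} shows that $J$ cannot in general be taken with values in $\bbK$.

\begin{rem}
In characteristic $p>0$ the same proof gives part (1), and part (2) for $p\neq2$, provided the geometric fibres of $\Phi^{-1}(A)$ are cleft. This assumption is needed only for Proposition \ref{prop:hopfian}, whose first step compares dimensions only modulo $p$. We do not know whether it can be removed.
\end{rem}

\subsection{Examples}\label{sec:ex}~\\[.5em]
We test the hypotheses with a version over a base of the construction of isocategorical groups \cite{Da,EG2,Ge}. Let $G=N\rtimes K$ with $N$ commutative, and let $E$ be a principal $\O(N)$-extension of $B$. Consider the induced algebra
\[
A=\{f:G\to E\ ;\ f(ng)=n\,f(g)\}\simeq\O(K)\ot E,
\]
on which $G$ acts by right translations. It is a principal $\O(G)$-extension by (F1), its functor being that of $E$ composed with restriction to $N$.

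A gauge transformation $F$ of $A_C$ preserves the subalgebra $C\ot\O(K)$ of $N$-invariants, and acts on it as left translation by some $\kappa\in K(C)$. It therefore induces an automorphism $\phi$ of $E_C$ by $\phi(f(1))=(Ff)(\kappa)$. By equivariance $(Ff)(g)=\phi(f(\kappa^{-1}g))$. This identifies $\GG_A(C)$ with the group of pairs
\begin{equation}\label{pairs}
(\kappa,\phi)\in K(C)\times\Aut_{C\text{-alg}}(E_C),\qquad \phi\circ n=(\kappa n\kappa^{-1})\circ\phi\quad\text{for all points $n$ of $N$}.
\end{equation}
The invariants of the pairs $(1,n)$ form the subalgebra $B\ot\O(K)$. So if $\GG_A\to K_B$ is faithfully flat, all gauge invariants lie in $B$, and $A$ is fibrewise quasi-commutative.

\begin{ex}\label{ex:hurwitz}
\textit{A disconnected structure group.}
Let $X$ be the lattice spanned by the quaternions $1,\qi,\qj,\qk$ and $\zeta=\frac12(1+\qi+\qj+\qk)$. The group $K=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ acts faithfully on $X$ by left multiplication. With $\langle\,,\rangle$ the Euclidean product, $\omega(\lambda,\mu)=\langle\lambda(\qi+\qj),\mu\rangle$ is an alternating $K$-invariant form on $X$ with integer values. There is no $K$-invariant function $\nu:X\to\IZ/2\IZ$ with
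\begin{equation}\label{quad}
\nu(\lambda+\mu)=\nu(\lambda)+\nu(\mu)+\omega(\lambda,\mu).
\end{equation}
Indeed such a function would satisfy $\nu(\lambda+\kappa\lambda)=\omega(\lambda,\kappa\lambda)$ for all $\kappa\in K$. But $\zeta+\qi\zeta=\qi+\qk=\qi+(-\qj)\qi$, while $\omega(\zeta,\qi\zeta)=0$ and $\omega(\qi,\qk)=1$.

Let $N$ be the torus with character group $X$, and $B=\bbK[z^{\pm1}]$. Let $E$ be the quantum torus over $B$, with a basis of homogeneous units satisfying $e_\lambda e_\mu=z^{\omega(\lambda,\mu)}e_\mu e_\lambda$. Each $\kappa\in K$ lifts to an automorphism of $E$. By \eqref{pairs}, $\GG_A$ is an extension of $K$ by $N_B$, and $A$ is fibrewise quasi-commutative. The fibre of $\GG_A$ at $z=1$ is $G$.

The surjection $\GG_A(B)\to K$ does not split. For a splitting $\kappa\mapsto\phi_\kappa$, let $\nu(\lambda)$ be the parity of the power of $z$ in the unit $\phi_{-1}(e_\lambda)e_\lambda\in B$. This is unchanged when $e_\lambda$ is multiplied by a unit of $B$. It satisfies \eqref{quad} by the commutation relations, and it is $K$-invariant because $-1$ is central in $K$. This is impossible.

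Now suppose that $\GG_A\simeq\Ad(P)$ for a principal bundle $P$, whose group is necessarily $G$. The identity component $P\times^GN$ of $\Ad(P)$ is then a split torus. Since $K$ acts faithfully on $X$, the $K$-bundle $P/N$ is trivial. So $P$ reduces to $N$, and is trivial because $\mathrm{Pic}(B)=0$. Then $\GG_A\simeq G_B$ and the surjection splits, a contradiction. Hence connectedness is needed in Theorems \ref{thm:conn} and \ref{thm:main}(2), and the square roots are needed in Theorem \ref{thm:gen}.
\qed\end{ex}

\begin{ex}
\textit{A field that is not algebraically closed.}
Keep $X,K,\omega$ as above. Let $\ell/\ell_0$ be a Galois extension of fields with group $K$, and take now $\bbK=\ell_0(z)$ and $B=\ell(z)$. Let $H$ be the Hopf algebra over $\bbK$ of $K$-invariants in the group algebra $B[X]$. The form $z^\omega$ descends to an $R$-form on $H$. As $B\ot H=B[X]$, the quantum torus over $B$ is a quasi-commutative $H$-Hopf--Galois extension.

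There is no symmetric monoidal equivalence $\M^{\O(G)}\to\M^H$ over $\bbK$, for any $G$. Otherwise the image of $\O(G)$ would be a quasi-commutative Galois object. Its extension to $B$ would be a quantum torus with the same commutation relations, carrying a semilinear action $\phi$ of $K$ that lifts the action on $X$. The $z$-adic valuation of $B$ is $K$-invariant. So the parity of the valuation of $\phi_{-1}(e_\lambda)e_\lambda$ would again be an invariant solution of \eqref{quad}. Thus the second part of Theorem \ref{thm:qc} needs its hypothesis.
\qed\end{ex}

\begin{ex}
\textit{Characteristic 2.}
Let $\bbK$ be algebraically closed of characteristic 2. Let $N=\alpha_2^2$, so that $\O(N)=\bbK[u,v]/(u^2,v^2)$ with $u,v$ primitive, and let $K=SL_2$ act linearly. The group $G=N\rtimes K$ is connected. Put $B=\bbK[t]$ and
\[
E=B\langle u,v\rangle/(u^2,\ v^2,\ uv+vu-t),
\]
with the coaction given by the same formulas as the coproduct of $\O(N)$. This algebra is free of rank 4. Its canonical map is onto, since the image contains $1\ot u$ and $1\ot v$, and so is bijective. The maps $\phi$ in \eqref{pairs} are
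\[
u\mapsto au+bv+\xi,\quad v\mapsto cu+dv+\eta,\qquad ad-bc=1,\quad \xi^2=t\,ab,\quad\eta^2=t\,cd .
\]
Thus $\GG_A$ is finite and free of rank 4 over $K_B$, and $A$ is fibrewise quasi-commutative. The fibre of $\GG_A$ at $t=0$ is not reduced. At $t=1$ the algebra $E$ is $M_2(\bbK)$, and the fibre is a three dimensional closed subgroup of $PGL_2$, hence all of it. So the gauge group scheme is not locally trivial, and Theorems \ref{thm:conn} and \ref{thm:gen} fail in characteristic 2. By Theorem \ref{thm:qc}, this cannot happen for an $R$-form with values in $\bbK$.
\qed\end{ex}

\end{document}
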